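\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construct}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\Pb}{\overline P}
\newcommand{\un}{\mathrm{univ}}
\newcommand{\homeo}{\mathrm{Homeo}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{The universal circle of a quasigeodesic flow as a metric boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Calegari's theorem that a quasigeodesic flow on a closed
hyperbolic $3$--manifold $M$ yields a faithful action of $\pi_1(M)$ on a circle,
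with two invariant laminations. The circle is the boundary of the space of
flowlines in an explicit metric. The construction needs neither ends of leaves nor
circular orders, and it produces Frankel's sphere-filling curve at the same time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

A flow on a closed hyperbolic $3$--manifold $M$ is \emph{quasigeodesic} when its
orbits lift to quasigeodesics in $\HH$. The suspension flows studied by Cannon and
Thurston \cite{CT} are examples, and Fenley and Mosher \cite{FM} found such flows
whenever $b_1(M)>0$. Calegari \cite[Theorems A and B]{Cal} proved that each
quasigeodesic flow determines a \emph{universal circle}, on which $\pi_1(M)$ acts
faithfully and preserves two laminations. This gave the first obstruction to the
existence of these flows.

Calegari's proof takes place in the plane $P$ of lifted flowlines. A \emph{leaf} is a
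maximal connected set of flowlines with a common positive, or a common negative,
endpoint. Leaves can be wild closed sets. He shows that they are unbounded, orders
their ends circularly, completes the order, and collapses the gaps. Frankel
developed this construction in detail, and used it to compactify $P$ to a disk
\cite{Fr1}. He then proved that the endpoint maps extend continuously to this disk
\cite{Fr2}. These results underlie \cite{Fr3} and \cite{FL}. Calegari and Loukidou
\cite{CL} have given a more direct construction, which orders the ends of two trees
in $S^2_\infty$ called a \emph{zipper}. It applies to flows without perfect fits,
and an extension to the general case is announced there.

In this paper we build the circle first and look at the leaves afterwards. Say that
two flowlines are close if one can be moved to the other, through flowlines, while
changing very little as a subset of the Euclidean unit ball. This defines a metric
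on $P$, and the universal circle is the set of points added by completion. The
completion is compact because a small flowline can be dragged radially into a
compact part of $P$. Its boundary is a circle because a properly embedded line cuts
a plane in two. The group action and the map to $S^2_\infty$ extend to the boundary
because they are Lipschitz.

Thus there is no circular order to define, complete or collapse, and no Alexander
cohomology. Since the map to $S^2_\infty$ is available from the start, the leaves are
also easier to handle. Each has only finitely many limit points on the circle, and the
three further facts we need about them come from one elementary lemma on continua.

\subsection{Conventions}

Throughout, $M$ is a closed oriented hyperbolic $3$--manifold, $\Gamma=\pi_1(M)$,
and $X$ is a nonsingular $C^1$ flow on $M$. Each lifted orbit, or \emph{flowline},
is assumed to be a quasigeodesic, with constants that may depend on the flowline.
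These are the hypotheses of \cite{Cal}. We write $x\cdot t$ for the flow and its
lift, and rescale time so that the speed is at most $1$.

We identify $\HH$ with the open unit ball, with origin $o$. Hyperbolic distance is
written $\dist$, and $B_r$ is the closed hyperbolic ball of radius $r$ about $o$.
Diameters and Hausdorff distances in $\HH\cup S^2_\infty$ are Euclidean unless we say
otherwise. Recall that $\Gamma$ acts faithfully and minimally on $S^2_\infty$, and
that each point stabilizer is trivial or generated by a loxodromic.

A \emph{continuum} is a nonempty compact connected metric space.

\subsection{Statement of results}

In Section \ref{sec:plane} we show that the space $P$ of flowlines is a plane, with
continuous endpoint maps $e^\pm\colon P\to S^2_\infty$.

In Section \ref{sec:circle} we define the metric on $P$ and its completion $\Pb$,
and prove:

\begin{thmA}
The space $S^1_\un=\Pb\setminus P$ is a circle, canonically associated to $X$. The
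action of $\pi_1(M)$ on $P$ induces a faithful homomorphism
$$\rho_\un\colon\pi_1(M)\to\homeo^+(S^1_\un).$$
The maps $e^\pm$ extend continuously to $\Pb$, and both restrict to the same
equivariant surjection $e\colon S^1_\un\to S^2_\infty$.
\end{thmA}

In Section \ref{sec:lam} we bring in the leaves, and prove:

\begin{thmB}
The positive and negative leaves determine nonempty invariant laminations
$\Lambda^\pm_\un$ of $S^1_\un$. They also determine circles $(S^1_\un)^\pm$, with
faithful orientation-preserving actions $\rho^\pm_\un$ and nonempty invariant
laminations $\Lambda^\pm$, and natural monotone maps
$\phi^\pm\colon S^1_\un\to(S^1_\un)^\pm$ such that
$$\phi^\pm_*(\rho_\un)=\rho^\pm_\un,\qquad \phi^\pm(\Lambda^\pm_\un)=\Lambda^\pm.$$
In fact $\rho_\un$ is minimal, and the maps $\phi^\pm$ are homeomorphisms.
\end{thmB}

Together these contain the statements of Theorems A and B of \cite{Cal}. No earlier
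result about quasigeodesic flows is used in the proofs.

Section \ref{sec:disk} is not needed for either theorem. There we observe that $\Pb$
is a disk, compare our circle with the circles built from ends, and recover
Calegari's bound on the Euler class.

\subsection{Attributions}

The results of Section \ref{sec:plane}, the definition of the laminations, and the
facts that leaves are unbounded and that some leaf has two ends are Calegari's
\cite{Cal}. Our proof of the last fact keeps his idea that otherwise $P$ would map
essentially to a circle. The disk, the continuous extension, and the density of the
ends of each sign are due to Frankel \cite{Fr1,Fr2}, whose work is the closest to
ours. The observation that distant flowlines are small is in \cite{Fr2}. The
continuum in the proof of Lemma \ref{lem:unbounded} is modeled on the master sets of
\cite{Fr3}.

Measuring distance by the diameters of connecting paths is an idea of Mazurkiewicz.
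It is classical for plane domains, where it is tied to prime ends; see
\cite{Why,ABBS}. Lemma \ref{lem:bridge} is classical continuum theory. Lemma
\ref{lem:finite} uses the standard device of zooming in at a conical limit point;
for related finiteness theorems see \cite{CT,BHLM}. What we believe to be new is the
use of a Mazurkiewicz metric to construct the universal circle, and the resulting
proof.

\section{The space of flowlines is a plane}\label{sec:plane}

Call a $1$--Lipschitz path $\gamma$ in $\HH$ a \emph{$k$--quasigeodesic} if
$\dist(\gamma(s),\gamma(t))\ge |s-t|/k-k$ for all $s,t$. We use two standard facts;
see \cite[III.H.1.7]{BH} for the first, and \cite[7.2.B]{Gr} or
\cite[Chapter 3]{CDP} for the second.

\begin{thm}[Morse, Gromov]\label{thm:coarse}
For each $k\ge1$ there are constants $C(k)$, $c(k)$ and $k'$ such that:
\begin{enumerate}
\item a $k$--quasigeodesic segment is within hyperbolic Hausdorff distance $C(k)$
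of the geodesic segment with the same endpoints;
\item a path $\R\to\HH$ which is a $k$--quasigeodesic on every interval of length
$c(k)$ is a $k'$--quasigeodesic.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:uniform}
There is a single $k$ for which all flowlines are $k$--quasigeodesics.
\end{lem}

\begin{proof}
For $k=1,2,\dots$ let $F_k\subset M$ be the union of the orbits which lift to
$k$--quasigeodesics. These sets are closed, flow-invariant and increasing, and they
cover $M$. Each $F_k$ has an open neighborhood $N_k$, consisting of the points whose
lifts $x$ satisfy
$$\dist(x,x\cdot t)>t/(k+1)-(k+1)\quad\text{for all }0\le t\le c(k+1).$$
By Theorem \ref{thm:coarse}(2), any invariant subset of $N_k$ lies in some $F_j$.

Call a closed invariant set \emph{bad} if it lies in no $F_j$. The intersection of a
chain of bad sets is bad: if it lay in $F_k$, then by compactness a member of the
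chain would lie in $N_k$. So if $M$ is bad, there is a minimal bad set $Y$. By
Baire's theorem, some $Y\cap F_k$ has nonempty interior $W$ in $Y$. The set $W$ is
invariant, so by minimality $Y\setminus W$ lies in some $F_j$. Then
$Y\subset F_{\max(j,k)}$, a contradiction.
\end{proof}

Let $\pi\colon\HH\to P$ be the quotient map onto the space of flowlines.

\begin{lem}
The space $P$ is a plane, and $\Gamma$ acts on it preserving orientation.
\end{lem}

\begin{proof}
By Lemma \ref{lem:uniform}, the flow is a free and proper action of $\R$ on $\HH$.
Hence $P$ is a Hausdorff surface, with small transverse disks as charts, and $\pi$
is a bundle with fiber $\R$. All homotopy groups of $P$ therefore vanish, so it is a
plane. Finally, $\Gamma$ preserves the orientations of $\HH$ and of the flowlines.
\end{proof}

\begin{lem}\label{lem:small}
Given $\epsilon>0$, for all large $r$ every connected subset of a flowline which
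misses $B_r$ has diameter at most $\epsilon$.
\end{lem}

\begin{proof}
It suffices to treat compact segments. With $C=C(k)$, such a segment lies in the
hyperbolic $C$--neighborhood of a geodesic segment which misses $B_{r-C}$. The
Euclidean diameters of these neighborhoods tend uniformly to $0$ as $r\to\infty$.
\end{proof}

By Lemmas \ref{lem:uniform} and \ref{lem:small}, $x\cdot t$ converges as
$t\to\pm\infty$, locally uniformly in $x$. The limits define continuous equivariant
\emph{endpoint maps}
$$e^\pm\colon P\to S^2_\infty.$$
We have $e^+(p)\ne e^-(p)$ for all $p$, because the geodesic from $x\cdot(-t)$ to
$x\cdot t$ always passes within hyperbolic distance $C(k)$ of $x$. Local uniform
convergence also shows that the compact arc
$$\ell_p=\pi^{-1}(p)\cup\{e^-(p),e^+(p)\}$$
varies continuously with $p$ in the Hausdorff metric. Conversely, if
$\ell_{p_n}\to\ell_p$, then points of $\pi^{-1}(p_n)$ converge to a point of
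$\pi^{-1}(p)$, so $p_n\to p$.

\section{Construction of the universal circle}\label{sec:circle}

\subsection{The metric}

\begin{construct}\label{con:metric}
For $p,q\in P$ let $h(p,q)$ be the Hausdorff distance between $\ell_p$ and $\ell_q$.
We have just seen that $h$ induces the topology of $P$. Define
$$d(p,q)=\inf\{\diam_h\gamma \;:\; \gamma\text{ is a path in $P$ from $p$ to $q$}\}.$$
This is a metric, and $h\le d$. It also induces the topology of $P$, since $P$ is
locally path connected. Note that
\begin{equation}\label{eq:diam}
\diam_d A=\diam_h A\quad\text{for every path connected }A\subset P.
\end{equation}
Let $\Pb$ be the completion of $(P,d)$, and put
$$S=S^1_\un=\Pb\setminus P.$$
The set $S$ is closed, since $P$ is locally compact. We write $N(x,\epsilon)$ for
open balls in $\Pb$. Closures of subsets of $P$ are taken in $\Pb$.
\end{construct}

An isometry of $\HH$ is bi-Lipschitz on the closed Euclidean ball. So each element of
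$\Gamma$ is bi-Lipschitz for $h$, hence for $d$, and the action extends to an action
on $(\Pb,S)$ by homeomorphisms. For the same reason, $\Pb$ does not depend on how
$\HH$ was identified with the ball.

\begin{lem}\label{lem:extend}
The maps $p\mapsto\ell_p$ and $e^\pm$ extend continuously and equivariantly to $\Pb$.
For $s\in S$ the set $\ell_s$ is a single point $e(s)\in S^2_\infty$, and
$e^\pm(s)=e(s)$.
\end{lem}

\begin{proof}
The map $p\mapsto\ell_p$ is $1$--Lipschitz, with values in the complete space of
nonempty compact subsets of the closed ball, so it extends. A sequence in $P$
converging to $s\in S$ eventually leaves each compact set $\pi(B_r)$. By Lemma
\ref{lem:small}, $\ell_s$ is a single point $e(s)$ of $S^2_\infty$. Set
$e^\pm(s)=e(s)$. These extensions are continuous at $s$, because $e^\pm(x)\in\ell_x$
for all $x\in\Pb$. Equivariance follows by continuity.
\end{proof}

\begin{lem}\label{lem:compact}
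The space $\Pb$ is compact.
\end{lem}

\begin{proof}
Given $\epsilon>0$, take $r$ as in Lemma \ref{lem:small}, so large that $B_r$ has
Euclidean radius greater than $1-\epsilon$. The set $Q=\pi(B_r)$ is compact.

Let $p\in P\setminus Q$. Choose a point on the flowline $p$, and move it radially
towards $o$ until it first meets the closed set $\pi^{-1}(Q)\supset B_r$. This path
$x_t$ has Euclidean length less than $\epsilon$. Until the last moment, the flowline
through $x_t$ misses $B_r$, and so is within Hausdorff distance $\epsilon$ of
$\{x_t\}$. Hence $\pi(x_t)$ is a path from $p$ to $Q$ of $h$--diameter at most
$3\epsilon$.

Thus all of $P$ is within $d$--distance $3\epsilon$ of a compact set. As $\epsilon$
was arbitrary, $(P,d)$ is totally bounded.
\end{proof}

\begin{lem}\label{lem:balls}
Every open ball in $\Pb$ meets $P$ in a path connected set. Consequently, if
$W\subset\Pb$ is open and $W\cap P$ is the disjoint union of open sets $U$ and $V$,
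then $W$ is the disjoint union of $W\cap\overline U$ and $W\cap\overline V$.
\end{lem}

\begin{proof}
Let $p_1,p_2\in P\cap N(x,\epsilon)$. Choose $\eta>0$ with
$d(p_i,x)<\epsilon-2\eta$, and choose $q\in P\cap N(x,\eta)$. Each $p_i$ is joined to
$q$ by a path in $P$ of $h$--diameter less than $\epsilon-\eta$. By \eqref{eq:diam},
these paths stay in $N(x,\epsilon)$.

For the second claim, a ball contained in $W$ meets exactly one of $U$ and $V$.
\end{proof}

\subsection{The boundary is a circle}

We use the following textbook characterization \cite[Theorem 2-28]{HY}.

\begin{thm}[Moore]\label{thm:moore}
A continuum with more than one point, which is disconnected by the removal of any two
distinct points, is homeomorphic to a circle.
\end{thm}

A \emph{crosscut} is an arc in $\Pb$ which meets $S$ exactly in its two endpoints. If
$\alpha$ is a crosscut, then $\alpha\cap P$ is a properly embedded line. By the
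Schoenflies theorem, the pair $(P,\alpha\cap P)$ is homeomorphic to $(\R^2,\R)$. We
call the two open half-planes the \emph{sides} of $\alpha$.

\begin{lem}\label{lem:circle}
The space $S$ is a circle. If a crosscut from $a$ to $b$ has sides $U$ and $V$, then
$\overline U\cap S$ and $\overline V\cap S$ are the two closed arcs of $S$ from $a$
to $b$.
\end{lem}

\begin{proof}
Exhaust $P\cong\R^2$ by concentric round disks $D_n$. Then
$S=\bigcap_n\overline{P\setminus D_n}$ is a nested intersection of continua, so it is
a continuum. The set $e(S)$ is nonempty, closed and invariant, so it is all of
$S^2_\infty$. In particular $S$ has more than one point.

Let $a,b\in S$ be distinct. Choose $p_n\in P\cap N(a,1/n)$, and join $p_n$ to
$p_{n+1}$ in $P\cap N(a,1/n)$ by Lemma \ref{lem:balls}. This gives a ray in $P$
converging to $a$. Do the same at $b$, and join the two rays in $P$. The resulting
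path from $a$ to $b$ contains a crosscut $\alpha$ from $a$ to $b$.

Now let $\alpha$ be any such crosscut, with sides $U,V$. Lemma \ref{lem:balls}, applied
to $W=\Pb\setminus\alpha$, shows that the closed sets $\overline U\cap S$ and
$\overline V\cap S$ cover $S$ and meet exactly in $\{a,b\}$. In coordinates where
$\alpha\cap P$ is a straight line through the center of the $D_n$, each
$U\setminus D_n$ is connected. So $\overline U\cap S=\bigcap_n\overline{U\setminus D_n}$
is connected, and therefore contains a point other than $a$ and $b$. The same holds
for $V$.

Hence $S\setminus\{a,b\}$ is disconnected, and $S$ is a circle by Theorem
\ref{thm:moore}. The two pieces we found must then be the two components of
$S\setminus\{a,b\}$.
\end{proof}

\begin{lem}\label{lem:winding}
The group $\Gamma$ preserves the orientation of $S$, and there is no retraction
$\Pb\to S$.
\end{lem}

\begin{proof}
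Identify $S$ with the unit circle in $\R^2$. By Tietze's theorem and radial
projection, some neighborhood of $S$ in $\Pb$ retracts to $S$. Any such retraction
$f$ is defined outside a closed disk $D\subset P$. Let $w\in H_1(S;\Z)$ be the image
under $f$ of the positive generator of $H_1(P\setminus D;\Z)$. Enlarging $D$ does not
change $w$. Two retractions are nowhere antipodal near $S$, hence homotopic there, so
$w$ does not depend on $f$. Comparing $f$ with $gfg^{-1}$ gives $g_*w=w$ for all
$g\in\Gamma$. A retraction defined on all of $\Pb$ would give $w=0$, since $P$ is
contractible. So both claims follow if $w\ne0$.

If $w=0$, then $f$ lifts on $P\setminus D$ to a map $\tilde f$ into the universal
cover $\R$ of $S$. A small ball about a point of $S$ is sent by $f$ into a short arc,
and meets $P$ in a connected set. On that set, $\tilde f$ is $f$ followed by a single
local inverse of $\R\to S$. So $\tilde f$ extends continuously over $S$, where it
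lifts the identity map. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemmas \ref{lem:circle} and \ref{lem:winding}, Construction \ref{con:metric} gives
a canonical circle and a homomorphism $\rho_\un\colon\Gamma\to\homeo^+(S)$. Lemma
\ref{lem:extend} gives the extensions, and we saw in Lemma \ref{lem:circle} that $e$ is
onto. An element which acts trivially on $S$ therefore acts trivially on
$S^2_\infty$, and is the identity.
\end{proof}

\section{Properties of the universal circle}\label{sec:lam}

\subsection{Finiteness and minimality}

\begin{lem}\label{lem:light}
The map $e$ is not constant on any nondegenerate arc of $S$.
\end{lem}

\begin{proof}
Suppose $I\subset S$ is connected and $e(I)=\{z\}$. Let $W$ be the union of the balls
$N(s,\epsilon)$ with $s\in I$. By Lemma \ref{lem:balls} these balls are connected,
so $W$ is connected, and by the same lemma so is $W\cap P$. Being open in $P$, it is
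path connected. For $p\in W\cap P$, the arc $\ell_p$ is within Hausdorff distance
$\epsilon$ of $\{z\}$. By \eqref{eq:diam},
$$\diam_d I\le\diam_d(W\cap P)=\diam_h(W\cap P)\le2\epsilon.$$
As $\epsilon$ was arbitrary, $I$ is a point.
\end{proof}

\begin{lem}\label{lem:finite}
The map $e$ is finite-to-one, and $\Gamma$ acts minimally on $S$.
\end{lem}

\begin{proof}
Let $R$ be the hyperbolic diameter of $M$. Choose $\delta>0$ so that the endpoints of
any geodesic meeting $B_{R+1}$ are at least $\delta$ apart. Call an open arc
$I\subset S$ \emph{large} if $\diam e(I)\ge\delta$. Since $e$ is uniformly continuous,
there is a bound on the size of any family of disjoint large arcs.

Given $z\in S^2_\infty$, let $x_n\to z$ along a radius, and choose $g_n\in\Gamma$ with
$g_nx_n\in B_R$. Then $g_n^{-1}o\to z$. We claim:
\begin{equation}\label{eq:zoom}
\text{if $I$ is an open arc and $z\in e(\overline I)$, then $g_nI$ is eventually large.}
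\end{equation}
Indeed, Lemma \ref{lem:light} gives $z'\in e(I)$ with $z'\ne z$. The geodesic from $z'$
to $z$ eventually passes within hyperbolic distance $1$ of $x_n$, and then its image
under $g_n$ meets $B_{R+1}$.

Any $m\ge2$ points of $e^{-1}(z)$ cut $S$ into $m$ open arcs. By \eqref{eq:zoom}, some
$g_n$ makes them all large. So $m$ is bounded.

Next suppose that $A\subsetneq S$ is nonempty, closed and invariant, and let $I$ be a
component of $S\setminus A$. The stabilizer $H$ of $I$ fixes an endpoint of $I$, hence a
point of $S^2_\infty$. So the limit set of $H$ has at most two points. By Lemma
\ref{lem:light} we can choose $z\in e(I)$ outside it. The arcs $g_nI$ are components of
$S\setminus A$ and are eventually large, so infinitely many of them equal a single
$g_mI$. For these $n$ we have $g_n^{-1}\in Hg_m^{-1}$. Since $g_n^{-1}o\to z$, the point
$z$ lies in the limit set of $H$, a contradiction.
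\end{proof}

\subsection{Ideal points of leaves}

\begin{defn}
A \emph{positive leaf} is a component of a fiber of $e^+\colon P\to S^2_\infty$.
\emph{Negative leaves} are defined using $e^-$. The set of \emph{ideal points} of a
leaf $K$ is $\partial K=\overline K\cap S$.
\end{defn}

Leaves are closed in $P$. Since $e$ is constant on $\partial K$, this set is finite by
Lemma \ref{lem:finite}. We argue with positive leaves; the negative case is identical.

Our tool is the next lemma. Its proof uses the \emph{cut wire theorem}
\cite[Theorem 5.2]{Nad}: if no connected subset of a compact metric space meets both
of the closed sets $F_0,F_1$, then the space is a disjoint union of closed sets
$A_0\supset F_0$ and $A_1\supset F_1$.

\begin{lem}\label{lem:bridge}
Let $F_0,F_1$ be disjoint nonempty closed subsets of a continuum $Z$. Then
$Z\setminus(F_0\cup F_1)$ has a connected subset whose closure meets both $F_0$ and
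$F_1$.
\end{lem}

\begin{proof}
By Zorn's lemma we may replace $Z$ by a minimal subcontinuum meeting both sets, and
each $F_i$ by its intersection with this subcontinuum. Put
$C=Z\setminus(F_0\cup F_1)$. The closure of $C$ meets $F_i$, as otherwise $F_i$ would be
open and closed in $Z$.

Suppose $C$ is the disjoint union of nonempty open sets $U,V$. By minimality and the cut
wire theorem, there are partitions into closed sets
$$Z\setminus U=A_0\sqcup A_1,\qquad Z\setminus V=A_0'\sqcup A_1'$$
with $F_i\subset A_i\cap A_i'$. Since $Z\setminus U$ and $Z\setminus V$ cover $Z$ and
meet only in $F_0\cup F_1$, the sets $A_0\cup A_0'$ and $A_1\cup A_1'$ disconnect $Z$.
So $C$ is connected.
\end{proof}

\begin{lem}\label{lem:unbounded}
Every positive leaf has an ideal point.
\end{lem}

\begin{proof}
Let $p\in P$ and $z=e^+(p)$. The sets $V_n=\{x\in\HH:|x-z|<1/n\}$ are connected and
nested, so
$$Z=\bigcap_n\overline{\pi(V_n)}$$
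is a continuum containing $p$. It also contains any $s\in S$ with $e(s)=z$, because the
flowlines near $s$ lie in $V_n$. Such an $s$ exists since $e$ is onto. Lemma
\ref{lem:bridge}, applied to $\{p\}$ and $Z\cap S$, gives a connected set in $Z\cap P$
whose closure contains $p$ and meets $S$. Add $p$ to it, and call the result $C$.

By continuity, $z\in\ell_q$ for all $q\in Z$. So $C$ is covered by the sets
$\{e^+=z\}$ and $\{e^-=z\}$, which are closed and disjoint in $P$. Hence $C$ lies in the
first of them, and therefore in the positive leaf of $p$.
\end{proof}

\begin{lem}\label{lem:two}
Some positive leaf has at least two ideal points.
\end{lem}

\begin{proof}
Suppose not. Call a continuum in $\Pb$ \emph{level} if $e^+$ is constant on it. A level
continuum $Z$ meets $S$ in at most one point. For otherwise we could split the finite
set $Z\cap S$ into two nonempty parts, and Lemma \ref{lem:bridge} would give a connected
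subset of a leaf accumulating on both.

By Lemma \ref{lem:unbounded}, each $x\in\Pb$ lies in a level continuum which meets $S$
in a point $f(x)$. This point is unique, since the union of two level continua through
$x$ is level. Hausdorff limits of level continua are level continua, so $f$ has closed
graph, and is continuous by compactness. Thus $f$ retracts $\Pb$ to $S$, contrary to
Lemma \ref{lem:winding}.
\end{proof}

Two pairs of points in a circle \emph{link} if the four points are distinct and
alternate.

\begin{lem}\label{lem:unlinked}
If $K$ and $K'$ are distinct positive leaves, no pair in $\partial K$ links a pair in
$\partial K'$.
\end{lem}

\begin{proof}
Let $a\in\partial K$. We first find connected sets $K=K_0\supset K_1\supset\cdots$,
closed in $P$, such that
\begin{equation}\label{eq:nest}
a\in\overline{K_n}\quad\text{and}\quad K_n\subset N(a,1/n)\qquad(n\ge1).
\end{equation}
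Given $K_{n-1}$, choose $\epsilon<1/n$ so small that $N(a,\epsilon)$ does not contain
$K_{n-1}$, and meets $\partial K$ only in $a$. Apply Lemma \ref{lem:bridge} to the
subsets $\{a\}$ and $\overline{K_{n-1}}\setminus N(a,\epsilon)$ of $\overline{K_{n-1}}$.
We get a connected subset of $K_{n-1}\cap N(a,\epsilon)$ accumulating at $a$. Let $K_n$
be its closure in $P$.

Pick $p_n\in K_n$. For $n\ge1$, the points $p_n$ and $p_{n+1}$ lie in one component of
the open set $(P\setminus K')\cap N(a,1/n)$, so they are joined by a path in that set.
These paths form a ray in $P\setminus K'$ which starts on $K$ and converges to $a$.

Given another point $b\in\partial K$, construct such a ray to $b$. Join the two initial
points in the component of $P\setminus K'$ which contains $K$. The resulting path
contains a crosscut from $a$ to $b$ which misses $K'$. Then $K'$ lies in one side of
this crosscut. By Lemma \ref{lem:circle}, $\partial K'$ lies in one of the closed arcs
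from $a$ to $b$.
\end{proof}

\subsection{Constructing laminations}

\begin{defn}
A \emph{lamination} of a circle is a closed set of unordered pairs of distinct points,
no two of which link.
\end{defn}

\begin{construct}\label{con:lam}
For a leaf $K$, let $\Lambda_K$ consist of the pairs of distinct points of $\partial K$
which bound a component of $S\setminus\partial K$. Let $\Lambda^+_\un$ be the closure,
in the space of pairs of distinct points, of the union of the $\Lambda_K$ over all
positive leaves.

Let $E^+\subset S$ be the closure of the set of ideal points of positive leaves. As in
\cite{Cal}, the positive circle retains only the part of $S$ seen by these leaves: we let
$$\phi^+\colon S\to(S^1_\un)^+$$
be the quotient map which collapses the closure of each component of $S\setminus E^+$.
Let $\rho^+_\un$ be the induced action. Define $\Lambda^+$ from the sets
$\phi^+(\partial K)$ just as $\Lambda^+_\un$ was defined from the sets $\partial K$.
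The negative objects are defined in the same way.
\end{construct}

\begin{proof}[Proof of Theorem B]
Two pairs in the same $\Lambda_K$ do not link, by definition. Pairs from distinct leaves
of the same sign do not link, by Lemma \ref{lem:unlinked}. Linking is an open condition,
so $\Lambda^\pm_\un$ are laminations. They are nonempty by Lemma \ref{lem:two}, and
invariant because $\Gamma$ permutes the leaves of each sign.

The sets $E^\pm$ are nonempty, closed and invariant. The action is minimal by Lemma
\ref{lem:finite}, so $E^\pm=S$. Hence $\phi^\pm$ are equivariant homeomorphisms, and they
carry $\Lambda^\pm_\un$ to $\Lambda^\pm$. By Theorem A, the actions $\rho^\pm_\un$ are
faithful and preserve orientation.
\end{proof}

\section{The disk and the Thurston norm}\label{sec:disk}

\subsection{Comparison with the circles of ends}

Zippin's theorem \cite[Theorem III.5.1]{Wil} concerns a locally connected continuum $Y$
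containing a circle $J$. Say that an arc \emph{spans} $J$ if it meets $J$ exactly in its
endpoints. Suppose that a spanning arc exists, that every spanning arc separates $Y$, and
that no closed proper subset of a spanning arc does. Then $Y$ is a closed disk with
boundary $J$.

\begin{cor}\label{cor:disk}
The space $\Pb$ is a closed disk with boundary $S$.
\end{cor}

\begin{proof}
By Lemmas \ref{lem:compact} and \ref{lem:balls}, $\Pb$ is a locally connected continuum.
The proof of Lemma \ref{lem:circle} shows that crosscuts exist and separate $\Pb$. A
closed proper subset $A$ of a crosscut $\alpha$ omits a point of $\alpha\cap P$. So
$P\setminus A$ is connected, and it is dense in $\Pb\setminus A$. Now apply Zippin's
theorem.
\end{proof}

\begin{rmk}
The circles of \cite{Cal} are built from ends. An end of a leaf $K$ is a nested sequence
of unbounded components of the sets $K\setminus D_n$, where the disks $D_n$ exhaust $P$.
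The closures of these components intersect in a connected subset of the finite set
$\partial K$. So each end converges to an ideal point, and by \eqref{eq:nest} each ideal
point is the limit of an end. Three ends with distinct limits are represented by rays
converging to those limits. By Corollary \ref{cor:disk}, they are circularly ordered in
the same way as their limits.

Thus the positive ends, the negative ends, and their union each map to $S$
equivariantly, weakly preserving order, with dense image. Such a map extends to the order
completion and identifies the two sides of every gap. So each of Calegari's three circles
maps monotonically and equivariantly onto $S$. In particular, the faithfulness of his
actions and the nonemptiness of his laminations follow from Theorems A and B.

We do not claim that these monotone maps are injective. By Lemma \ref{lem:light}, they
collapse exactly the arcs on which the induced map to $S^2_\infty$ is constant. This is
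the normalization of the universal circle used in \cite{Fr3}.
\end{rmk}

\subsection{The Euler class}

The Milnor--Wood inequality \cite{Mil,Wood} says that an oriented flat circle bundle over
a closed connected oriented surface $\Sigma$ has Euler number at most
$\max(0,-\chi(\Sigma))$ in absolute value.

\begin{cor}[Calegari]
The Euler class of the plane field $\xi$ normal to $X$ equals the Euler class of
$\rho_\un$. It therefore lies in the unit ball of the dual Thurston norm.
\end{cor}

\begin{proof}
The disk bundle $(\HH\times\Pb)/\Gamma\to M$ has a section $x\mapsto(x,\pi(x))$ in its
interior. The complement of this section contains the flat circle bundle of $\rho_\un$.
For small $\eta>0$, the unit circle bundle of $\xi$ also maps into this complement, by
$(x,v)\mapsto(x,\pi(\exp_x\eta v))$. On each fiber, both maps are orientation-preserving
homotopy equivalences from a circle to a punctured disk. So the Euler classes agree. Now
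apply the Milnor--Wood inequality to each component of an embedded oriented surface.
\end{proof}

This is the half of \cite[Theorem C]{Cal} which depends on the universal circle. The other
half rests on constructions of Gabai, Mosher and Fenley--Mosher, and we have nothing to
add to it.

\end{document}
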